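\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\hi}{\overline{\sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Central Limit Problem for Multi-Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker plays a bandit whose arms have mean zero and different positive variances. This paper determines which distributions of normalized total payoff she can obtain as the horizon grows. A distribution is a limit for some bandit if and only if the decay of its mass from one interval to the next obeys three explicit inequalities. The same inequalities characterize the limit laws of martingales whose conditional variances are bounded above and away from zero. In every dimension, the restrictions of such laws to a cube are, up to normalization, exactly the doubling measures. Strategies that ignore the horizon yield a smaller class, given by a formula. Among S-shaped utility indices, such a strategy can be asymptotically optimal only for the special indices of Chen, Epstein and Zhang.
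\end{abstract}

\section{Introduction}

A decision-maker (DM) pulls one of finitely many arms at each of $n$ stages, and may let each choice depend on the payoffs seen so far. All arms have mean zero. Their variances are positive and differ. She cares about the distribution of $S_n/\sqrt n$, where $S_n$ is her total payoff. If she stays with one arm, this distribution is nearly normal for large $n$. If she switches, it need not be. Which distributions can she obtain in the limit?

The question is suggested by Chen, Epstein and Zhang (2023), henceforth CEZ. They solve the problem of a loss averse DM by means of a central limit theorem (CLT) with an explicit non-normal limit. Their result requires a parameter of preference, the degree of loss aversion, to equal a parameter of the environment, the ratio of the extreme standard deviations. It also excludes probability weighting. The set of all limit laws is tied to no preference. It is the budget set from which every DM with a long horizon chooses.

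Stated informally, the results are these.
\begin{enumerate}
\item A law is a limit for some bandit \emph{if and only if} it satisfies three inequalities that compare the masses of adjacent intervals. Some singular laws pass this test. Some analytic unimodal densities with Gaussian tails fail it.
\item If one strategy must serve for all horizons, then the limit laws of each bandit are given by a formula with one free function.
\item For an S-shaped utility index, a single strategy that is approximately optimal at all long horizons exists \emph{only} in the case treated by CEZ. Their link between preference and environment cannot be relaxed.
\end{enumerate}

The first result is the main one. For sums of independent variables, the description of all possible limits is the classical central limit problem, whose answer is the class of infinitely divisible laws. We solve the corresponding problem for martingales whose conditional variances lie between two positive constants and are otherwise unrestricted. Equivalently, we characterize the transition probabilities, at a fixed time, of driftless uniformly elliptic diffusions on the line with measurable coefficients. We also obtain a local characterization in every dimension.

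Section \ref{sec-bandits} presents the model and the results for bandits. Section \ref{sec-clp} states the theorems about martingales and compares them with earlier work. Appendix \ref{app-main} proves those theorems, and Appendix \ref{app-bandits} derives the results for bandits.

\section{Multi-Armed Bandits}\label{sec-bandits}

\subsection{Beliefs, plans and utility}

There are finitely many arms and finitely many scenarios. One scenario is drawn from a prior and is not revealed to DM. Given the scenario, each pull of an arm is an independent draw from a payoff law belonging to that arm. In every scenario all arms have mean zero, the smallest variance is $\lo^2>0$, and the largest is $\hi^2<\infty$. Call this a \emph{bandit with bounds} $(\lo,\hi)$. With one scenario there is nothing to learn. Two scenarios that differ by an exchange of two arms give the learning problem in CEZ.

A \emph{strategy} selects an arm at each stage $i=1,2,\dots$ as a possibly randomized function of past choices and payoffs. A \emph{plan} is a sequence of strategies, of which the $n$th is used when the horizon is $n$. A law $\mu$ on $\R$ is a \emph{limit law} of the bandit if $S_n/\sqrt n$ converges in distribution to $\mu$ under some plan. It is a \emph{horizon-free} limit law if this happens under a single strategy.

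DM evaluates the law of $S_n/\sqrt n$ by a function $\cU$ that is weakly continuous on the set of laws with mean zero and variance at most $\hi^2$. This covers expected utility with any continuous index of linear growth, kinked or not. It also covers cumulative prospect theory with probability weighting.\footnote{In Tversky and Kahneman (1992) the value function is of order $|x|^{0.88}$ and the weights are at most $p^{0.61}$. Since $2(0.61)>0.88$, continuity follows from Chebyshev's inequality and dominated convergence.} Let $V_n$ be the supremum of her utility over strategies when the horizon is $n$. As in CEZ, a single strategy is \emph{asymptotically optimal} if its utility converges to $\lim_nV_n$.

\subsection{Results}

\subsubsection{Limit laws and value}

Let $\mu$ give positive mass to every open interval. Define its \emph{decay index} by
\[
N(x,r)=\log\frac{\mu(x,x+2r]}{\mu(x+r,x+2r]},\qquad x\in\R,\ r>0 .
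\]
The index is large when the right half of $(x,x+2r]$ carries only a small part of its mass.

Given $K\ge1$ and $0<\beta<2$, say that $\mu$ is \emph{$(K,\beta)$-regular} if it has mean zero and if both $\mu$ and its mirror image under $x\mapsto-x$ satisfy, for all $x\ge-1$,
\begin{align}
&N(x,r)\ge 1/K &&\text{for } r>0, \tag{R1}\\
&N(x,R)\le K(R/r)^{\beta}N(x,r) &&\text{for } 0<r\le R\le 2+x, \tag{R2}\\
&R^2/K\le N(x,R)\le KR^2 &&\text{for } R\ge 2+x. \tag{R3}
\end{align}
Say that $\mu$ is \emph{regular} if this holds for some $K$ and $\beta$. By (R1), mass grows by at most a bounded factor when an interval is moved outward by its own length. By (R2), decay cannot set in abruptly. By (R3), the tails are Gaussian on the largest scale.

\begin{thm}\label{thm-laws}
(i) A law is a limit law of some bandit if and only if it is regular.

(ii) The set $\cL(\lo,\hi)$ of limit laws of a bandit depends only on its bounds. For every $\cU$,
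\[
V\equiv\lim_{n\to\infty}V_n=\max\{\cU(\mu):\mu\in\cL(\lo,\hi)\}.
\]
\end{thm}

Part (i) is the substance of the theorem; (ii) follows by standard methods. Together they show that every regular law can be produced with two arms, each paying $\pm$ a constant with equal probability. Two examples indicate where the boundary of the class lies.

\begin{example}[Rough laws that are limits]
A nonzero locally finite measure $m$ is \emph{doubling} if doubling the radius of a ball multiplies its mass by at most a fixed constant. Let $m$ be doubling on $\R$. Let $W$ be continuously differentiable, with $W'(x)/x$ between two positive constants for large $|x|$. Suppose that $\mu(dx)=e^{-W(x)}m(dx)$ is a probability with mean zero. For $x\geq-1$, the mass $\mu(x,x+r]$ is comparable to $e^{-W(x)}m(x,x+\min\{r,1/(2+x)\}]$. Hence $N(x,r)$ is comparable to $1+r(2+x+r)$, and $\mu$ is regular with $\beta=1$. There are singular doubling measures, so $\mu$ need not have a density.
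\end{example}

\begin{example}[A smooth law that is not a limit]
Let $\mu$ have density proportional to $e^{-W}$, where $W(x)=x^2-2x\sin x-2\cos x$. Since $W'(x)=2x(1-\cos x)$, the density is symmetric and unimodal. It is analytic, and it lies between multiples of two normal densities. At $x=2\pi j$, with $j\to\infty$, the index $N(x,x^{-1/3})$ stays bounded while $N(x,1)$ is of order $x$. Thus (R2) fails, and no bandit has this limit.
\end{example}

\subsubsection{Strategies that ignore the horizon}

\begin{thm}\label{thm-free}
The horizon-free limit laws of a bandit with bounds $(\lo,\hi)$ are exactly the laws with a density of the form
\begin{equation}\label{free}
p(y)=\frac{C}{\kappa(y)}\exp\Big(-\int_0^y\frac{v}{\kappa(v)}\,dv\Big),
\end{equation}
where $\kappa:\R\to[\lo^2,\hi^2]$ is measurable and $C$ is a normalizing constant.
\end{thm}

The number $\kappa(y)$ is the variance that DM selects when $S_{i-1}/\sqrt i$ is near $y$. Constant $\kappa$ gives a normal law. The choice $\kappa=\hi^2$ on losses and $\kappa=\lo^2$ on gains gives the density $q$ that CEZ find for a zero reference point. All the densities in (\ref{free}) are bounded, so the singular laws of Example 1 require knowledge of the horizon.

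\subsubsection{Loss aversion revisited}

Call $\varphi$ \emph{S-shaped with reference point} $c$ if it is continuous and increasing, vanishes at $c$, and is strictly convex on $(-\infty,c]$ and strictly concave on $[c,\infty)$.

\begin{thm}\label{thm-loss}
Let $\theta=\lo/\hi<1$, and let $\cU(\mu)=\int\varphi\,d\mu$, where $\varphi$ is S-shaped with reference point $c$. An asymptotically optimal strategy exists if and only if
\begin{equation}\label{edge}
c=0\quad\text{and}\quad\varphi(x)=-\theta^{-1}\varphi(-\theta x)\ \text{ for all }x<0 .
\end{equation}
\end{thm}

Sufficiency is, apart from smoothness assumptions, the result of CEZ. Necessity is the new part. A DM who is slightly more or slightly less loss averse than (\ref{edge}) prescribes must know her horizon. Any single strategy leaves her with a shortfall from $V_n$ that does not tend to zero.

\section{The Central Limit Problem}\label{sec-clp}

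\subsection{Preliminaries}

Let $\cM(\lo,\hi)$ be the class of continuous martingales $(M_t)_{t\ge0}$, on arbitrary filtered probability spaces, such that $M_0=0$, $\langle M\rangle$ is absolutely continuous, and
\begin{equation}\label{elliptic}
\lo^2\le d\langle M\rangle_t/dt\le\hi^2 .
\end{equation}
The following lemma passes from discrete to continuous time. It is known in substance; compare Dolinsky, Nutz and Soner (2012) and Peng (2019).

\begin{lemma}\label{lem-limit}
(i) For each $n$, let $(X_{n,i})_{i\ge1}$ be martingale differences with conditional variances in $[\lo^2,\hi^2]$. Suppose that the $X_{n,i}^2$ are uniformly integrable, and set $M^n_t=n^{-1/2}\sum_{i\le nt}X_{n,i}$. Then the pairs $(M^n,\langle M^n\rangle)$ are tight, and every limit has the form $(M,\langle M\rangle)$ with $M\in\cM(\lo,\hi)$.

(ii) If $M\in\cM(\lo,\hi)$, then the law of $M_1$ is a limit law of every bandit with bounds $(\lo,\hi)$.
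\end{lemma}

Thus $\cL(\lo,\hi)$ is the set of laws of $M_1$ for $M\in\cM(\lo,\hi)$. It is also the set of all limits in distribution of the normalized sums $M^n_1$. Neither description says how to recognize its members.

\subsection{The theorem}

\begin{thm}\label{thm-main}
(i) For all $0<\lo\le\hi$ there are $K$ and $\beta$ such that every law in $\cL(\lo,\hi)$ is $(K,\beta)$-regular.

(ii) For all $K\ge1$ and $0<\beta<2$ there are $0<\lo\le\hi$ such that every $(K,\beta)$-regular law lies in $\cL(\lo,\hi)$.
\end{thm}

The theorem identifies the union of the sets $\cL(\lo,\hi)$, with uniform constants in both directions. It does not give an exact test for membership in $\cL(\lo,\hi)$ for a prescribed pair of bounds.

The delicate point in (i) is that $\beta$ is strictly below $2$. The reason is that the paths which end in a given interval cannot, for the most part, slow down abruptly as they approach it. The obstacle in (ii) is the lower bound on variance. Noise keeps arriving until the last moment and cannot be undone, so the martingale must stay less dispersed than its target. Yet it must stay close enough to reach the target at bounded speed. We construct a moving upper bound on dispersion that leaves room for the remaining noise, and we show that regularity lets the martingale keep up with it.

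In $\R^d$, read (\ref{elliptic}) as a bound on the eigenvalues of the matrix $d\langle M\rangle_t/dt$. Let $\cL_d$ be the set of all laws of $M_1$, as $0<\lo\le\hi$ vary. A probability $\nu$ on a closed cube $Q$ is \emph{doubling} if there is $K$ such that $\nu(B(x,2r))\le K\nu(B(x,r))$ for all $x\in Q$ and $r>0$.

\begin{thm}\label{thm-d}
For every $d\geq1$, a probability on a closed cube $Q\subset\R^d$ equals $\mu(\,\cdot\mid Q)$ for some $\mu\in\cL_d$ if and only if it is doubling.
\end{thm}

For $d\ge2$ the tails are not characterized here.

We end with the related literature. Peng's CLT (Peng 2019) gives the limiting value of each expected utility problem through a nonlinear heat equation. The resulting functional, the $G$-normal distribution, is the support function of $\cL(\lo,\hi)$ (Denis, Hu and Peng 2011). Chen, Epstein and Zhang (2022) study such values for bandits, and Song (2026) gives a rate of convergence. Pei et al.\ (2026) stress how little the functional reveals about the underlying distributions. Chen, Feng and Zhang (2022) find all limits in the law of large numbers for bandits, while their CLT, like that of CEZ, exhibits particular limit laws.

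In the theory of parabolic equations, Fabes and Kenig (1981) showed that transition probabilities can be singular, and Safonov and Yuan (1999) proved that they are doubling. The latter result is essentially the necessity of (R1) and the ``only if'' part of Theorem \ref{thm-d}; we include a short proof. Theorem \ref{thm-d} is its converse. It is a counterpart of the construction of planar elliptic measures from doubling measures in Caffarelli, Fabes and Kenig (1981).

Ankirchner, Hobson and Strack (2015) give necessary conditions, and separately sufficient conditions, for Skorokhod embedding in bounded time. That problem imposes only the upper bound in (\ref{elliptic}). The embedding of Bass (1983) satisfies both bounds when the target is an increasing bi-Lipschitz image of a normal law. We know of no earlier necessary and sufficient condition under both bounds.

Several tools are borrowed. The proof of Theorem \ref{thm-main}(ii) uses the embedding of Root (1969) and Rost (1976), and tangents to potentials as in Chacon and Walsh (1976). Theorem \ref{thm-d} uses the martingale of F\"ollmer (1985); see also Eldan (2016). The self-similar martingales behind (\ref{free}) appear in Madan and Yor (2002).

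\appendix

\section{Appendix: Main Proofs}\label{app-main}

In both appendices, $a=\lo^2$ and $b=\hi^2$. In this appendix, $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. Subscripts such as that in $C_\eps$ show further dependence.

\subsection{Lemmas}

In the first two lemmas $M$ takes values in $\R^d$ and satisfies (\ref{elliptic}). Constants depend on $a$, $b$ and $d$. Put $k=db/(2a)$.

\begin{lemma}\label{lem-gauss}
Let $\rho$ be a finite stopping time and let $s>0$ be $\mathcal F_\rho$-measurable. For $r>0$ and $z\in\R^d$,
\begin{align}
P\big(\sup\nolimits_{u\le s}|M_{\rho+u}-M_\rho|\ge r\mid\mathcal F_\rho\big)&\le 2d\,e^{-r^2/(2dbs)},\label{up}\\
P\big(|M_{\rho+s}-z|<r\mid\mathcal F_\rho\big)&\ge c\,(1\wedge r^2/s)^k\,e^{-|M_\rho-z|^2/(2as)}.\label{low}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the exponential martingale inequality, applied to each coordinate. For the second, condition on $\mathcal F_\rho$ and shift time and space so that $\rho=0$ and $z=0$. By decreasing $r$, assume $r^2\le s$. Let
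\[
f(t,y)=(s-t)^{-k}\exp\big(-|y|^2/(2a(s-t))\big).
\]
Differentiation gives $f_t+\frac12\operatorname{tr}(\Sigma D^2f)\ge0$ whenever $aI\le\Sigma\le bI$. So $f(t,M_t)$ is a local submartingale on $[0,s)$.

Choose $\eta<1$ so that, by (\ref{up}), a move of size $r/2$ within time $\eta r^2$ has probability at most $1/2$. Let $\tau$ be the first $t\ge s-\eta r^2$ at which $|M_t|\le r/2$. Up to $\tau$ we have $f(t,M_t)\le Cr^{-2k}$. On $\{\tau\ge s\}$ we have $f(t,M_t)\to0$ as $t\uparrow s$. Hence $P(\tau<s)\ge cr^{2k}f(0,M_0)$. Given $\tau<s$, the event $|M_s|<r$ has probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem-doubling}
If $M_0=0$ and $|z|\le L$, then $p(r)=P(|M_1-z|<r)$ satisfies $p(4r)\le C_L\,p(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $\eps=2^{-2k-1}$. It suffices to prove that
\begin{equation}\label{three}
p(R)\le\eps\,p(2R)+C_L(R/r)^{2k}p(r)\qquad(R\ge r),
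\end{equation}
and then to iterate along $R=4r,8r,\dots$. If $R\ge1$, then (\ref{low}) gives $p(r)\ge c_L(r/R)^{2k}$, which is enough.

If $R<1$, let $\rho$ be the first $t\geq1-R^2$ at which $|M_t-z|\le3R/2$, and let $s=1-\rho$. Every path ending in $B(z,R)$ has $s>0$. Take $\eta<1$ small. On $\{0<s<\eta R^2\}$ we have $|M_\rho-z|=3R/2$. There, by (\ref{up}), the conditional probability of ending in $B(z,R)$ is at most $\eps$ times that of ending in $B(z,2R)$. On $\{s\ge\eta R^2\}$, by (\ref{low}), the conditional probability of ending in $B(z,r)$ is at least $c(r/R)^{2k}$. Adding the two cases gives (\ref{three}).
\end{proof}

Now let $d=1$. The \emph{potential} of a law $\nu$ with mean zero and finite variance is the convex function $u(y)=\frac12\int|v-y|\,d\nu(v)$. It satisfies $u''=\nu$. Every convex function between $|y|/2$ and a potential is again a potential.

We use Root's theorem in the following form (Root 1969; Rost 1976; Gassiat, Oberhauser and dos Reis 2015). Let $u\le\bar u$ be potentials, and let $B$ be a Brownian motion whose initial law has potential $u$. Then there is a lower semicontinuous $\varrho:\R\to[0,\infty]$ such that, with $\tau=\inf\{t\ge0:t\ge\varrho(B_t)\}$, the process $B_{t\wedge\tau}$ is uniformly integrable and $B_\tau$ has potential $\bar u$.

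Write $u^t$ for the potential of $B_{t\wedge\tau}$, and call it the \emph{flow from $u$ to $\bar u$}. It is jointly continuous and nondecreasing in $t$, and $u\le u^t\le\bar u$.

\begin{lemma}\label{lem-compare}
Let $J$ be a closed interval or half-line. Let $v$ be continuous on $[0,\infty)\times J$, with $v_t=\frac12v_{yy}$ in the interior. Suppose that $v\le\bar u$ everywhere, and that $v\le u$ when $t=0$ and when $y\in\partial J$. Then $v(t,\cdot)\le u^t$ on $J$.
\end{lemma}

\begin{proof}
By Tanaka's formula, $\bar u(y)-u^t(y)$ is half the expected local time at $y$ accumulated between $t\wedge\tau$ and $\tau$. This is zero if $t\ge\varrho(y)$. The mass stopped by time $t$ lies in $\{\varrho\le t\}$. Hence, by It\^o's formula, $u^t(y)$ solves the heat equation in the open set $\{0<t<\varrho(y)\}$. So $v-u^t$ solves the heat equation wherever it is positive. It is bounded above by $\sup(\bar u-u)<\infty$, and it is nonpositive on the parabolic boundary. The maximum principle applies.
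\end{proof}

\subsection{Proof of necessity (Theorem \ref{thm-main}(i))}

Let $\mu$ be the law of $M_1$. By (\ref{low}) it charges every open interval. By symmetry, we need not treat its mirror image. Fix $x\ge-1$.

\medskip\noindent\textbf{(R1).} Put $z=x+r/2$. If $z\le0$, Lemma \ref{lem-doubling} gives $\mu(x+r,x+2r]\le C\mu(x,x+r]$. If $z>0$, every path ending in $(x+r,x+2r]$ hits $z$ before time $1$. Condition at the hitting time, rescale the remaining time to $1$, and apply the lemma with center $0$. The same inequality follows, and it gives (R1). By iteration, any law that satisfies (R1) satisfies
\begin{equation}\label{D}
\mu(x,x+\lambda r]\le C\lambda^{C}\mu(x,x+r]\qquad(x\ge-1,\ r>0,\ \lambda\ge1).
\end{equation}

\noindent\textbf{(R3).} Let $R\ge2+x$. By (\ref{low}), $\mu(x+R,x+2R]\ge e^{-CR^2}$, which gives the upper bound. For bounded $R$ the lower bound follows from (R1). For large $R$, let $\pi$ be the probability of hitting $x+R/2>0$ by time $1$, and let $\eps=2e^{-R^2/(8b)}$. By (\ref{up}), $\mu(x+R,\infty)\le\eps\pi$ and $\mu(x,x+R]\ge(1-\eps)\pi$. So $N(x,R)\ge\log(1/\eps)\ge cR^2$.

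\medskip\noindent\textbf{(R2).} Let $0<r\le R\le2+x$. Put $N=N(x,r)$, $I=(x+r,x+2r]$ and $z=x+3r/2$. By (R1), $N\ge c$. Fix $\gamma\in(0,1)$ with $1/(8b\gamma)\ge1+1/(2a)$. For a small constant $\eta>0$, define
\[
s_0=1\wedge(\eta r^2/N),\qquad s_j=1\wedge\big((1+\gamma)^js_0\big),\qquad r_j=2^jr,
\]
and let $G_j=\{|M_{1-s_j}-z|\le r_j\}$. Note that $s_j\le2^jr^2\le r_j^2$.

\smallskip\noindent\emph{Step 1: $P(G_0)\ge\frac34\mu(I)$.} Let $\pi$ be the probability of visiting $\{z-r,z+r\}$ during $[1-s_0,1]$, and let $\eps=2e^{-N/(8b\eta)}$. Apply (\ref{up}) at the first such visit. This gives
\[
P(\{M_1\in I\}\setminus G_0)\le\eps\pi,\qquad(1-\eps)\pi\le\mu(x,x+3r]\le Ce^N\mu(I),
\]
where the last inequality uses (\ref{D}). Since $N\ge c$, the claim follows for small $\eta$.

If $s_0=1$, then $P(G_0)>0$ forces $z\le r$, and so $r\le2$. But then $\eta r^2/N<1$ for small $\eta$, a contradiction. Thus $s_0=\eta r^2/N<1$.

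\smallskip\noindent\emph{Step 2: $P(G_j)\ge\frac12\mu(I)$ for all $j$.} Condition on $\mathcal F_{1-s_j}$, where $j\geq1$, and suppose that $D=|M_{1-s_j}-z|>r_j$. For $G_{j-1}$ to occur, the path must move by $D/2$ within time $\gamma s_j$. By (\ref{up}), this has probability at most $2e^{-D^2/s_j}e^{-D^2/(2as_j)}$. By (\ref{low}), the probability of ending in $I$ is at least $c2^{-jk}e^{-D^2/(2as_j)}$. Also $D^2/s_j\ge2^jN/\eta$. Therefore, for small $\eta$,
\[
\sum_{j\ge1}P(G_{j-1}\setminus G_j)\le C\mu(I)\sum_{j\ge1}2^{jk}e^{-c2^j/\eta}\le\tfrac14\mu(I).
\]

\smallskip\noindent\emph{Step 3.} Choose $j$ with $r_j\le R<2r_j$. We claim that $s_j\ge\frac14(1+\gamma)^js_0$. This is clear unless $s_j=1$. In that case let $i\le j$ be the first index with $s_i=1$. Then $r_i\ge1$, and $|z|\le r_i$ because $P(G_i)>0$. So $r_j\le R\le2+|z|\le3r_i$, which gives $j\le i+1$. The claim follows from $(1+\gamma)^{i-1}s_0<1$.

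With $\beta=2-\log_2(1+\gamma)$ we obtain $R^2/s_j\le C(R/r)^\beta N$. On $G_j$, the point $M_{1-s_j}$ is within $3R$ of the center of $(x+R,x+2R]$, and $s_j\le R^2$. By Step 2 and (\ref{low}),
\[
\mu(x+R,x+2R]\ge c\,\mu(I)\exp\big(-C(R/r)^\beta N\big).
\]
By (\ref{D}), $\mu(x,x+2R]\le C(R/r)^Ce^N\mu(I)$. Divide, take logarithms, and use $N\ge c$. This proves (R2). \hfill$\blacksquare$

\subsection{Proof of sufficiency (Theorem \ref{thm-main}(ii))}

Let $\mu$ be $(K,\beta)$-regular. Constants now depend only on $K$ and $\beta$. Every statement has a mirror image, which we use without restating it.

By (R1), inequality (\ref{D}) holds. Also $\mu(z-r,z]\le e^{-1/K}\mu(z-2r,z]$ for $z>-1$ and small $r$, so $\mu$ has no atoms and $N$ is continuous. By (R3) and (\ref{D}), with $R=2^j(2+x)$, we have $\mu(x+R,x+2R]\le C2^{Cj}e^{-4^j/K}\mu(x,2x+2]$. Summing over $j\ge0$ gives
\begin{equation}\label{tail}
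\int_x^\infty(2+v)^2d\mu(v)\le C(2+x)^2\mu(x,2x+2]\qquad(x\ge-1).
\end{equation}
So $\mu$ has finite variance. By (\ref{tail}) and (\ref{D}), both $\mu(-\frac12,\infty)$ and $\mu(-\infty,0]$ are at most $C\mu(-\frac12,0]$. Hence $\mu(-\frac12,0]\ge c$.

Let $U$ be the potential of $\mu$, and let $T_x$ be the line tangent to $U$ at $x$. Then $T_x(y)\to\pm y/2$ as $x\to\pm\infty$, and
\begin{equation}\label{tangent}
T_z(y)-T_x(y)=\int_x^z(y-v)\,d\mu(v).
\end{equation}

\subsubsection*{Step 1: Local scales}

For $x\ge-1$ and $0<s\le1/(2K)$, define
\[
\ell_s(x)=\sup\{t>0:N(x,t)\ge t^2/s\}.
\]
One may think of $\ell_s(x)$ as the distance travelled in the last $s$ units of time by the paths that end near $x$. It has four properties.
\begin{enumerate}
\item[(a)] $\sqrt{s/K}\le\ell_s(x)\le2+x$. Moreover, $N(x,t)\le t^2/s$ for $t\ge\ell_s(x)$, with equality at $t=\ell_s(x)$.
\item[(b)] If $N(x,t)\le\lambda t^2/s$ and $\lambda\ge1$, then $\ell_s(x)\le(K\lambda)^{1/(2-\beta)}t$. In particular, $\ell_s\le C\ell_{s/4}$.
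\item[(c)] $\ell_s(x)\ge(s/K^2)^{1/(2-\beta)}(2+x)$.
\item[(d)] For each $\eps>0$ there is $c_\eps>0$ such that $\ell_{s'}\le\eps\ell_s$ whenever $s'\le c_\eps s$.
\end{enumerate}
Property (a) follows from (R1), (R3) and continuity. For (b), apply (R2) to the radii $t\le\ell_s(x)$. For (c), apply (R2) to the radii $\ell_s(x)\le2+x$, and use (R3). For (d), let $s'\le s$, $\ell=\ell_s(x)$ and $\ell'=\ell_{s'}(x)\le\ell$. If $\ell'\ge\eps\ell$, then (\ref{D}) gives $\mu(x+\ell,x+2\ell]\le C_\eps\mu(x+\ell',x+2\ell']$. So $N(x,\ell')\le N(x,\ell)+\log C_\eps$. By (a) and (R1), $\eps^2\ell^2/s'\le C_\eps\ell^2/s$, which bounds $s'/s$ from below.

By (a) and (d), we can fix $s_0$ so small that $\ell_s(x)\le(2+x)/20$ for $s\le s_0$. (It is reduced once more in Step 2.) For $s\le s_0$, define the \emph{gap} $g_s(x)=\ell_s(x)\,\mu(x,x+\ell_s(x)]$ when $x\ge0$. When $x<0$, define it by the mirror image of this formula.

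For $|x|\le\frac12$ and $t\le\frac18$, (R1) and its mirror image give $N(x,t)\asymp1$ and $\mu(x-t,x]\asymp\mu(x,x+t]$. There $\ell_s(x)\asymp\sqrt s$, and the two formulas agree up to constant factors. Thus
\begin{equation}\label{gap}
g_s(x)\asymp\ell_s(x)\,\mu(x,x+\ell_s(x)]\qquad(x\ge-\tfrac12).
\end{equation}
By (b), (d) and (\ref{D}),
\begin{equation}\label{gaps}
g_s\le Cg_{s/4},\qquad g_{s'}\le\eps g_s\ \text{ if }s'\le c_\eps s .
\end{equation}
By (a) and the finiteness of the first moment, $g_s(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{lem-near}
Let $x\ge0$ and $s\le s_0$. Put $\ell=\ell_s(x)$, $\omega=\ell^2/s$ and $m=\mu(x,x+\ell]$. Suppose that $|x'-x|\le\ell$ and, if $x'<x$, that $\mu(x',x]\le e^\omega m$. Then $x'\ge-\frac12$ and $\ell_s(x')\le C\ell$.
\end{lemma}

\begin{proof}
The first claim holds by the choice of $s_0$. By (\ref{D}), $\mu(x',x'+6\ell]\le Ce^\omega m$. By (\ref{D}) and (a),
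\[
\mu(x'+3\ell,x'+6\ell]\ge\mu(x+4\ell,x+5\ell]\ge c\,\mu(x+4\ell,x+8\ell]\ge ce^{-16\omega}m .
\]
Since $\omega\ge1/K$, this gives $N(x',3\ell)\le C\omega$. Apply (b).
\end{proof}

\subsubsection*{Step 2: Upper bounds that leave room for noise}

Let $\mathsf H_t$ denote convolution with the normal law of mean zero and variance $t$.

\begin{lemma}\label{lem-ceiling}
There are a constant $A$ and potentials $\bar u_r\le U$, for $0<r\le\sqrt{s_0}$, such that
\[
\mathsf H_{r^2/(4A)}\bar u_r\le\bar u_{r/2},\qquad\bar u_r\ge T_x-Cg_{r^2}(x)\ \text{ for all }x.
\]
\end{lemma}

\begin{proof}
For $z\ge0$, put $m_r(z)=\mu(z+r/2,z+r]$. By (\ref{D}), $m_r\le K_1m_{r/2}$ for a constant $K_1\ge1$. Let $\delta=1/(8K_1)$, let $A$ be a large constant, and define
\[
O^z_r(y)=T_{z+r}(y)+\delta r\,m_r(z)\,e^{A(y-z)^2/r^2}.
\]
Let $\bar u_r$ be the greatest convex function lying below all these functions and below their mirror counterparts for $z\le0$. We prove that, for all $z\ge0$ and $x\in\R$,
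\begin{equation}\label{O}
O_r^z(z)\le U(z),\qquad\mathsf H_{r^2/(4A)}O^z_r\le O^z_{r/2},\qquad T_x-Cg_{r^2}(x)\le O^z_r .
\end{equation}
This suffices. The first inequality gives $\bar u_r\le U$. The third gives the stated lower bound and, as $x\to\pm\infty$, also $\bar u_r\ge|y|/2$. So $\bar u_r$ is a potential. The second passes to $\bar u_r$ because $\mathsf H_t$ preserves order and convexity.

\smallskip\noindent\emph{First inequality.} By (\ref{tangent}), $U(z)-T_{z+r}(z)\ge\frac12r\,m_r(z)$, and $\delta<\frac12$.

\smallskip\noindent\emph{Second inequality.} Put $t=(y-z)/r$ and $q=e^{2At^2}$. A Gaussian integral and (\ref{tangent}) give
\begin{align*}
\mathsf H_{r^2/(4A)}O^z_r(y)&=T_{z+r}(y)+r\,m_r(z)\sqrt2\,\delta q,\\
O^z_{r/2}(y)&\ge T_{z+r}(y)+r\,m_r(z)\big(\tfrac12-t+4\delta^2q^2\big).
\end{align*}
Now $\sqrt2\,\delta q\le\frac14+2\delta^2q^2$. If $A$ is large, then also $t\le\frac14+2\delta^2q^2$ for all $t$. Add the two.

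\smallskip\noindent\emph{Third inequality.} Put $s=r^2$, $z'=z+r$,
\[
\Delta=T_x(y)-T_{z'}(y)=\int_x^{z'}(v-y)\,d\mu(v),\qquad\Pi=\delta r\,m_r(z)e^{A(y-z)^2/r^2}.
\]
We must show that $\Delta\le\Pi+Cg_s(x)$. By (\ref{D}),
\begin{equation}\label{poly}
\mu(z',z'+\lambda r]\le C\lambda^Cm_r(z)\qquad(\lambda\ge1).
\end{equation}
If $y\ge z'$, take $\lambda=(y-z)/r\ge1$. Then $\Delta\le U(y)-T_{z'}(y)\le Cr\lambda^Cm_r(z)\le\Pi$ for large $A$. If $y<z'\le x$, then $\Delta\le0$. So assume $x<z'$ and $w=z'-y>0$. Put $\hat x=\max\{x,-\frac12\}$, and let $\lambda_0\ge1$ be a large constant.

Suppose first that $y-\hat x\ge\lambda_0w$. Then $z'-\hat x\le2(y-\hat x)$, and by (\ref{D}),
\[
\Delta\le w\,\mu(\hat x,z']-\tfrac12(y-\hat x)\,\mu\big(\hat x,\tfrac12(\hat x+y)\big]\le0 .
\]
Otherwise $z'-\hat x\le t$, where now $t=(1+\lambda_0)w$. Because $\mu(-\frac12,0]\ge c$, we have $\Delta\le w\,\mu(x,z']\le Cw\,\mu(\hat x,z']$. Two cases remain.
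\begin{itemize}
\item Let $w\ge\max\{\ell_s(\hat x),2r\}$. By (a) and (\ref{poly}),
\[
\mu(\hat x,z']\le e^{t^2/r^2}\mu(\hat x+t,\hat x+2t]\le e^{t^2/r^2}\mu(z',z'+2t]\le C(t/r)^Ce^{t^2/r^2}m_r(z).
\]
Since $|y-z|\ge w/2\ge r$, it follows that $\Delta\le\Pi$ for large $A$.
\item Let $w<\max\{\ell_s(\hat x),2r\}$, so that $t\le C\ell_s(\hat x)$ by (a). If $x<-\frac12$, then $\frac12\le t\le C\sqrt s$, which is impossible once $s_0$ is small. So $\hat x=x$, and $\Delta\le Cg_s(x)$ by (\ref{D}) and (\ref{gap}). \qedhere
\end{itemize}
\end{proof}

\subsubsection*{Step 3: Closing the gap in bounded time}

\begin{lemma}\label{lem-catch}
There is a constant $C_1$ with the following property. For all $\Lambda\ge1$ and $\eps\in(0,\frac12)$ there is $t_*=t_*(\Lambda,\eps)$ such that, if $s\le s_0$ and the potentials $u\le\bar u$ satisfy
\[
u\ge T_x-\Lambda g_s(x),\qquad\bar u\ge T_x-\eps g_s(x)\qquad\text{for all }x,
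\]
then the flow from $u$ to $\bar u$ satisfies $u^{t_*s}\ge T_x-C_1\eps g_s(x)$ for all $x$.
\end{lemma}

\begin{proof}
By symmetry, fix $x\ge0$. Define $\ell$, $\omega$ and $m$ as in Lemma \ref{lem-near}, so that $g_s(x)\asymp\ell m$. Let $\omega_0=\omega_0(\Lambda,\eps)$ be large.

\smallskip\noindent\emph{Case 1: $\omega\ge\omega_0$.} Here $\mu$ falls steeply near $x$. We find a large mass just to the left of $x$, and move a small fraction of it a long way.

Put $x^+=x+\eps\ell$ and $m^+=\mu(x,x^+]$. Then $c_\eps m\le m^+\le m$ by (\ref{D}). By (R2), $N(x,\eps\ell)\ge\eps^2\omega/K$, so $\mu(x^+,x^++\eps\ell]\le e^{-\eps^2\omega/K}m$. Lemma \ref{lem-near} and (\ref{D}) give
\[
\Lambda g_s(x^+)\le\Lambda C_\eps e^{-\eps^2\omega/K}\ell m\le\eps\ell m .
\]
The hypothesis at $x^+$ and (\ref{tangent}) now give $u\ge F$, where $F$ is the line
\[
F(y)=T_x(y)-m^+(x^+-y)-\eps\ell m .
\]

Next put $x'=x-\eps\ell$. By (\ref{D}) at the point $x+\ell$, we have $N(x',(1+\eps)\ell)\ge N(x,\ell)-C=\omega-C$. Since $(1+\eps)\ell\le2+x'$, (R2) gives
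\[
\log\frac{\mu(x',x^+]}{m^+}=N(x',\eps\ell)\ge\frac{\eps^2(\omega-C)}{4K}.
\]
Let $\eta=\eps^2/(8K)$ and $m^-=e^{\eta\omega}m$. For large $\omega_0$ we obtain $\mu(x',x]\ge m^-$. Choose $x^-\in[x',x]$ with $\mu(x^-,x]=m^-$. By Lemma \ref{lem-near}, (\ref{gap}) and (\ref{D}), $g_s(x^-)\le C_2\ell m^-$, where $C_2$ does not depend on $\Lambda$ or $\eps$.

Put $y_0=x^--C_2\Lambda\ell$ and $y_1=x^--C_2\eps\ell$. By (\ref{tangent}), $T_{x^-}(y)\ge T_x(y)+m^-(x^--y)$. Also $T_x\ge F$ to the left of $x^+$, and $\bar u\ge u\ge F$ everywhere. The hypotheses at $x^-$ therefore give
\[
u(y)\ge F(y)+m^-(y_0-y)^+,\qquad\bar u(y)\ge F(y)+m^-(y_1-y)^+ .
\]
Let $W$ be a Brownian motion started at $y_0$, and let $\tau_1$ be its hitting time of $y_1$. Lemma \ref{lem-compare} applies on $(-\infty,y_1]$ to $v(t,y)=F(y)+m^-E(W_{t\wedge\tau_1}-y)^+$. Hence, for all $y$,
\[
u^t(y)\ge F(y)+m^-P(\tau_1\le t)\,(y_1-y)^+ .
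\]
Take $t=2(C_2\Lambda)^2s/\eta$. Then $P(\tau_1\le t)\ge ce^{-(y_1-y_0)^2/t}\ge ce^{-\eta\omega/2}\ge e^{-\eta\omega}$. So $m^-P(\tau_1\le t)\ge m^+$, and
\[
u^t(y)\ge F(y)+m^+(y_1-y)=T_x(y)-m^+(x^+-y_1)-\eps\ell m\ge T_x(y)-(3+C_2)\eps\ell m .
\]

\smallskip\noindent\emph{Case 2: $\omega<\omega_0$.} Now $\ell^2<\omega_0s$, and there is time to diffuse over distances of order $\ell$. Put $x^+=x+\ell$. By (\ref{D}) we can choose $x^-\in[x-\ell,x]$ with $\mu(x^-,x]=cm$, where $c\le1$. Lemma \ref{lem-near} gives $g_s(x^\pm)\le C\ell m$. By the hypothesis at $x^\pm$ and (\ref{tangent}),
\[
u(y)-T_x(y)\ge\max\{m(y-x^+),\,cm(x^--y)\}-C\Lambda\ell m .
\]
So $u(y)\ge T_x(y)$ for $|y-x|\ge L$, where $L=C\Lambda\ell$. Since $\cos1>\frac12$, Lemma \ref{lem-compare} applies on $[x-L,x+L]$ to
\[
v(t,y)=T_x(y)-g_s(x)\Big(\eps+2\Lambda e^{-t/(2L^2)}\cos\frac{y-x}{L}\Big).
\]
Hence $u^t\ge T_x-2\eps g_s(x)$ on $\R$ at time $t=2L^2\log(2\Lambda/\eps)$. This time is at most $C_{\Lambda,\eps}\,\omega_0s$.

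Since $u^t$ is nondecreasing in $t$, one value of $t_*$ serves in both cases.
\end{proof}

\subsubsection*{Step 4: The martingale}

Let $u_0(y)=|y|/2$, the potential of the point mass at $0$. For $x\ge0$, the maximum of $T_x-u_0$ is $T_x(0)=\int_x^\infty v\,d\mu(v)$. By (\ref{tail}), (c) and (\ref{D}), this is at most $\Lambda g_{s_0}(x)$ for a constant $\Lambda\ge1$.

Put $s_i=4^{-i}s_0$. By (\ref{gaps}), choose $\eps\in(0,\frac12)$ so that $C_1\eps g_s\le\Lambda g_{s/4}$. By (\ref{gaps}) and Lemma \ref{lem-ceiling}, choose $\alpha\in(0,1)$ so that the radii $r_i=\alpha\sqrt{s_i}$ satisfy $\bar u_{r_i}\ge T_x-\eps g_{s_i}(x)$ for all $x$ and $i$. We construct potentials $u_i$ such that
\begin{equation}\label{induct}
T_x-\Lambda g_{s_i}(x)\le u_i\le\bar u_{r_i}\qquad\text{for all }x .
\end{equation}
This holds for $i=0$. Given $u_i$, stage $i$ has two parts. First run the flow from $u_i$ to $\bar u_{r_i}$ for time $t_*s_i$. Then run Brownian motion without stopping for time $r_i^2/(4A)$. Let $u_{i+1}$ be the resulting potential. The lower bound in (\ref{induct}) for $i+1$ follows from Lemma \ref{lem-catch}, because the second part only raises the potential. The upper bound follows from Lemma \ref{lem-ceiling}, because $r_{i+1}=r_i/2$.

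It remains to change the clock. Give stage $i$ an interval of length $h_i=3\cdot4^{-i-1}$; these intervals fill $[0,1)$. The first part of the stage lasts a random Brownian time of at most $t_*s_i=C_3h_i$. Run it with variance rate $2C_3$, so that it uses at most half of the interval. The second part lasts the fixed Brownian time $r_i^2/(4A)=c_3h_i$. Run it with the constant variance rate that makes it finish exactly at the end of the interval. That rate is known when the second part begins, and it lies in $[c_3,2c_3]$.

We obtain a continuous martingale $M$ on $[0,1)$ that satisfies (\ref{elliptic}) with bounds depending only on $K$ and $\beta$. It converges a.s.\ and in $L^2$ to some $M_1$, and can be continued after time $1$ at a constant rate. By (\ref{induct}), $U(x)-\Lambda g_{s_i}(x)\le u_i(x)\le U(x)$, and $g_{s_i}(x)\to0$ by (\ref{gaps}). So $M_1$ has potential $U$, and its law is $\mu$. \hfill$\blacksquare$

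\subsection{Proof of Theorem \ref{thm-d}}

Let $\mu\in\cL_d$. If $x\in Q$ and $r\le\operatorname{diam}Q$, then $B(x,r)\cap Q$ contains a ball of radius $cr$. Repeated use of Lemma \ref{lem-doubling} at the center of that ball shows that $\mu(\,\cdot\mid Q)$ is doubling.

Conversely, let $\nu$ be doubling on $Q$. Tile $\R^d$ by successive reflections of $Q$ in its faces, and let $m_0$ be the sum of the reflected copies of $\nu$. If $x'\in Q$ corresponds to $x$, then $m_0(B(x,r))\asymp\nu(B(x',r))$ for $r\leq\operatorname{diam}Q$. For larger $r$, $m_0(B(x,r))\asymp r^d$. So $m_0$ is doubling on $\R^d$.

Let $f=e^{|y|^2/2}$ on $Q$ and $f=1$ elsewhere. For large $L$, the unit balls centered at $\pm Le_1,\dots,\pm Le_d$ miss $Q$, and the integrals of $ye^{-|y|^2/2}$ over them with respect to $m_0$ positively span $\R^d$. Add suitable nonnegative multiples of their indicators to $f$, and normalize, so that $\mu=e^{-|y|^2/2}f\,m_0$ is a probability with mean zero. Then $\mu(\,\cdot\mid Q)=\nu$. The measure $m=f\,m_0$ is doubling, because $f$ is bounded above and away from zero.

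Draw $X$ from $\mu$ and observe $\xi_\lambda=\lambda X+W_\lambda$, where $W$ is an independent Brownian motion. Put $\lambda=t/(1-t)$ and $s=1-t$. By Bayes' rule, the posterior law of $X$ at time $t$ is proportional to
\[
e^{-|y-z|^2/(2s)}\,m(dy),\qquad z=s\xi_\lambda .
\]
Let $M_t$ and $\Gamma_t$ be its mean and covariance matrix. Then $M_0=0$ and $M_1=X$. By the filtering equation, $dM=\Gamma\,d\widetilde W_\lambda$, where $\widetilde W$ is the innovation Brownian motion. Since $d\lambda=dt/s^2$, we have $d\langle M\rangle_t/dt=\Gamma_t^2/s^2$.

Doubling gives $m(B(z,2^j\sqrt s))\le C^jm(B(z,\sqrt s))$, and so $\Gamma_t\le CsI$. It also shows that, for every unit vector $e$, each of the balls $B(z\pm2\sqrt s\,e,\sqrt s)$ has posterior probability at least $c$. So $\Gamma_t\ge csI$, and $\mu\in\cL_d$. \hfill$\blacksquare$

\section{Appendix: Proofs for bandits}\label{app-bandits}

\subsection{Proof of Lemma \ref{lem-limit} and Theorem \ref{thm-laws}}\label{app-plan}

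Write $\cM=\cM(\lo,\hi)$. Part (i) of the lemma is the standard compactness argument for martingales (Jacod and Shiryaev 2003, Chapters VI and IX). The variance bounds give tightness. Uniform integrability makes the jumps vanish, and it lets the martingale property of $M^n$ and of $(M^n)^2-\langle M^n\rangle$ pass to the limit. For a bandit, we apply (i) with the scenario included in the filtration.

For (ii), consider the equation
\begin{equation}\label{sde}
dM_t=\sqrt{\kappa(t,M_t)}\,dB_t,\qquad M_0=0,
\end{equation}
with $\kappa:(0,1]\times\R\to[a,b]$ measurable. We use three known facts.
\begin{itemize}
\item Every $M\in\cM$ has the same one-dimensional marginals on $[0,1]$ as a weak solution of (\ref{sde}) for some such $\kappa$ (Gy\"ongy 1986).
\item Weak solutions of (\ref{sde}) are unique in law (Stroock and Varadhan 1979, Exercise 7.3.3).
\item The quantity $\|f\|=\sup_{M\in\cM}E\int_0^1|f(t,M_t)|\,dt$ is at most a constant times the $L^2$ norm of $f$ (Krylov 1980, Chapter 2). Consequently, $\|f_j\|\to0$ if $f_j\to0$ boundedly and almost everywhere.
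\end{itemize}
Fix $\kappa$. It suffices to find a plan under which every limit of $M^n_t=S_{\lfloor nt\rfloor}/\sqrt n$ solves (\ref{sde}).

At stages that are perfect squares, play the arms in rotation. Call an arm low (high) if its average squared payoff over these stages so far is least (greatest). At any other stage, DM can \emph{aim} at a variance in $[a,b]$ by randomizing between a low and a high arm as though their variances were $a$ and $b$. By the strong law, the labels are eventually correct. So the conditional variance differs from the aim at a fraction of the first $n$ stages that tends to zero in probability.

Choose continuous functions $\kappa_j$ on $(0,1]\times\R$, with values in $[a,b]$, that converge to $\kappa$ almost everywhere. By part (i) and a subsequence argument, there are integers $n_m$ such that, for all $n\ge n_m$, all $j,l\le m$ and all strategies,
\[
E\Big[\frac1n\sum_{i=1}^n|\kappa_j-\kappa_l|\Big(\frac in,\frac{S_{i-1}}{\sqrt n}\Big)\Big]\le\|\kappa_j-\kappa_l\|+\frac1m .
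\]
Take $n_{m+1}>n_m^2$. Let $m(i)$ be the largest $m$ with $n_m\le i$, or $1$ if there is none. When the horizon is $n$, aim at stage $i$ at the variance
\begin{equation}\label{aim}
\kappa_{m(i)}\big(i/n,\,S_{i-1}/\sqrt n\big).
\end{equation}
For $\sqrt n\le i\le n$, the index $m(i)$ is $m(n)$ or $m(n)-1$. Hence every limit $M$ satisfies, for each $l$,
\[
E\sup_{t\le1}\Big|\langle M\rangle_t-\int_0^t\kappa_l(u,M_u)\,du\Big|\le2\|\kappa-\kappa_l\| .
\]
Let $l\to\infty$ to see that $M$ solves (\ref{sde}). This proves the lemma.

Theorem \ref{thm-laws}(i) now follows from Theorem \ref{thm-main}. The lemma also shows that the set of limit laws depends only on the bounds. By its part (ii), $\liminf V_n\ge\cU(\mu)$ for every $\mu\in\cL(\lo,\hi)$. By its part (i), applied to nearly optimal strategies, $\limsup V_n=\cU(\mu)$ for some such $\mu$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm-free}}

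Suppose that $S_n/\sqrt n$ converges in distribution to $X\sim\mu$ under a single strategy. Let $M$ be a limit of $M^n$. Then $M_t$ has the law of $\sqrt t\,X$ for every $t$. Let $f''\ge0$ be continuous with compact support. By It\^o's formula, the derivative of $t\mapsto Ef(\sqrt t\,X)$ lies between $\frac a2Ef''(\sqrt t\,X)$ and $\frac b2Ef''(\sqrt t\,X)$. At $t=1$, with $h(y)=E[X;X>y]$, this reads
\[
a\int f''d\mu\le E[Xf'(X)]=\int f''(y)h(y)\,dy\le b\int f''d\mu .
\]
So $\mu$ has a density $p$, and $h=\kappa p$ for a measurable $\kappa$ with values in $[a,b]$. Then $h'=-yp=-yh/\kappa$ almost everywhere, which gives (\ref{free}).

Conversely, (\ref{free}) is the stationary density of the diffusion $dY=-\frac12Y\,d\tau+\sqrt{\kappa(Y)}\,dW$. If $(Y_\tau)_{\tau\in\R}$ is stationary, then $M_t=\sqrt t\,Y_{\log t}$ solves (\ref{sde}) with coefficient $\kappa(x/\sqrt t)$, and $M_1$ has density $p$. Use the construction in section \ref{app-plan}, with each $\kappa_j$ a function of $x/\sqrt t$ alone. Then (\ref{aim}) depends only on $i$ and $S_{i-1}/\sqrt i$, so the plan is a single strategy. \hfill$\blacksquare$

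\subsection{Proof of Theorem \ref{thm-loss}}

Assume (\ref{edge}). CEZ prove that $V=\int\varphi q$ when the restriction of $\varphi$ to $\R_+$ lies in $C_b^3$. The equality extends to our $\varphi$ by locally uniform approximation under a common linear bound, because second moments are bounded. By Theorem \ref{thm-free}, $q$ is attained by a single strategy.

For the converse, note that $\varphi$ is uniformly continuous. For $-1<t\le1$, let $v(t,x)=\sup_{M\in\cM}E\varphi(x+M_{1-t})$, so that $v(0,0)=V$. This function is the viscosity solution of
\[
v_t+\tfrac12\big(b\,(v_{xx})^+-a\,(v_{xx})^-\big)=0,\qquad v(1,\cdot)=\varphi .
\]
By Krylov's interior estimates, it is of class $C^{1,2}$ for $t<1$, and $v_t$, $v_x$ and $v_{xx}$ are bounded when $t$ ranges over a compact subset of $(-1,1)$ (see Peng 2019, Appendix C). By It\^o's formula, $v(t+h,M_t)$ is a supermartingale for every $M\in\cM$ and every shift $h$. Call $M$ optimal if $E\varphi(M_1)=V$. In that case $v(t,M_t)$ is a martingale. So, almost everywhere, $d\langle M\rangle_t/dt$ equals $b$ where $v_{xx}(t,M_t)>0$ and equals $a$ where $v_{xx}(t,M_t)<0$.

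Suppose that a single strategy is asymptotically optimal, and let $M$ be a limit of $M^n$ on $[0,\infty)$. Then $(M_{\lambda t}/\sqrt\lambda)_{t\ge0}$ is optimal for every $\lambda>0$.

\medskip\noindent\emph{Step 1: Switching takes place on the curve $x=c\sqrt t$.} Let $Y^\pm$ be the open set of all $y$ such that $\pm v_{xx}(t,y\sqrt t)>0$ for some $t\in(0,1)$. Suppose that $y$ lies in both sets, with corresponding times $t_\pm$. Use optimality with $\lambda=1/t_+$ and with $\lambda=1/t_-$. While $(t,M_t)$ is in a small neighborhood of $(1,y)$, the variance rate must then equal both $b$ and $a$. By (\ref{low}), the expected time spent in that neighborhood is positive. This contradiction shows that $Y^+$ and $Y^-$ are disjoint.

If $J\subset Y^+$ is an open interval, it follows that $v(t,\cdot)$ is convex on $\sqrt t\,J$ for all $t\in(0,1)$. So $\varphi$ is convex on $J$. Therefore $Y^+\subset(-\infty,c)$, and likewise $Y^-\subset(c,\infty)$.

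Put $w=v_t$. For $0<t<1$, we have $w\le0$ to the left of the curve, $w\ge0$ to its right, and $w=0$ on it. By continuity, $w(0,0)=0$. Both $v$ and $w$ solve the backward heat equation, with variance $b$ on the left and variance $a$ on the right.

\medskip\noindent\emph{Step 2: $c=0$.} Suppose that $c>0$; the other case is symmetric. Let $0<t\le\frac14$. The function $h\mapsto Ev(t+h,M_t)-v(h,0)$ is nonpositive and vanishes at $h=0$. Its derivative there is zero, that is,
\begin{equation}\label{balance}
Ew(t,M_t)=w(0,0)=0 .
\end{equation}

Since $\varphi$ is not affine on $(-\infty,0)$, we have $w(t_1,x_1)<0$ for some $t_1\in(\frac12,1)$ and $x_1<0$. Comparison with Brownian motion killed at $0$ gives $-w(t,x)\ge|x|/C$ for $-1\le x\le0$. By (\ref{low}), $P(-2\sqrt t<M_t<-\sqrt t)$ is bounded below. So $E[w(t,M_t)^-]\ge\sqrt t/C$.

For $x>c\sqrt t$, optional stopping at the curve gives
\[
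w(t,x)\le C\,P\big(x+\lo B_u>c\sqrt{t+u}\ \text{ for all }u\le\tfrac14\big).
\]
Let $\xi/\lo$ be a three-dimensional Bessel process with $\xi_0=x$. Let $G$ be the event that $\xi_u>c\sqrt{t+u}$ for all $u\le\frac14$. By Doob's transform, the probability above equals $E[x/\xi_{1/4};G]$. By the Cauchy--Schwarz inequality, this is at most $CxP(G)^{1/2}$.

Take $x=y\sqrt t$ with $y$ fixed. By scaling, $P(G)\to0$ as $t\to0$, because $\liminf_{u\to\infty}\xi_u/\sqrt u=0$ almost surely. The Brownian probability is increasing in $x$. Hence $w(t,x)^+=o(\sqrt t)$ uniformly for $x\le y\sqrt t$, while $w(t,x)^+\le C|x|$ for all $x$. Since $EM_t^2\le bt$, we obtain $E[w(t,M_t)^+]\le o(\sqrt t)+Cb\sqrt t/y$. For large $y$ and small $t$, this contradicts (\ref{balance}).

\medskip\noindent\emph{Step 3: The two branches of $\varphi$.} Now $v_t(t,0)=0$ on $(0,1)$, so $v(t,0)=\varphi(0)=0$. On each half-line, $v$ is therefore the solution of a heat equation with zero boundary value, and is given by odd reflection. Put $s=1-t$. The equality $v_x(t,0+)=v_x(t,0-)$ becomes
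\[
\int_0^\infty z\,e^{-z^2/(2s)}\Big(\frac{\varphi(\lo z)}{\lo}+\frac{\varphi(-\hi z)}{\hi}\Big)dz=0\qquad(0<s<1).
\]
By uniqueness of Laplace transforms, the expression in parentheses vanishes for all $z>0$. This is (\ref{edge}). \hfill$\blacksquare$

\end{document}
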